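\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{mthmn}{Main theorem}
\newtheorem*{questn}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=1.8em}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Pseudoconcave sets without the graph condition]{Analytic structure of pseudoconcave sets\\ without the graph condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

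\keywords{Pseudoconcave sets, Hartogs' theorem, topological submanifolds, quasiconformal mappings, complete K\"ahler domains, pluripolar sets.}
\subjclass[2020]{Primary 32F10, 32D20; Secondary 32U05, 30C65.}

\begin{document}

\begin{abstract}
We show that a pseudoconcave set in $\CC^n$ is a countable union of locally closed complex hypersurfaces if and only if it is a countable union of compact sets whose neighborhoods can be pushed into topological dimension $2n-2$ with a H\"older exponent larger than $1/2$. No projection and no bound on Hausdorff measure is assumed. As a consequence, the analyticity theorems of Hartogs, Ohsawa and Shcherbina hold in every dimension for a large class of fractal manifolds of real codimension two. For instance, a quasiconformal image of a complex hypersurface is a complex hypersurface as soon as its complement is pseudoconvex.
\end{abstract}

\maketitle

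\section{Introduction}

A closed set is called pseudoconcave if its complement is locally pseudoconvex. Complex hypersurfaces are the basic examples, and since the work of Hartogs and Oka one tries to understand how far a general pseudoconcave set can be from them.

\begin{questn}
Let $Z$ be a pseudoconcave subset of an open set in $\CC^n$, $n\geq2$. Which conditions on the shape of $Z$, stated without reference to the complex structure, force $Z$ to be a complex hypersurface, or at least a union of such?
\end{questn}

The correct topological dimension is not enough: Wermer \cite{We} constructed a two-dimensional pseudoconcave set in $\CC^2$ which contains no analytic disc. The model for all positive answers is the following result from 1909 (see \cite{Ha}).

\begin{thm}[Hartogs]\label{thm-hartogs}
A continuous function on a domain in $\CC^{n-1}$ is holomorphic if and only if its graph is pseudoconcave.
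\end{thm}

Pseudoconcavity can be replaced by two other conditions, as was shown in \cite{Oh} and \cite{Sh05}, respectively.

\begin{thm}[Ohsawa, Shcherbina]\label{thm-os}
A closed $\mathcal C^1$-smooth submanifold of real codimension two is complex if its complement carries a complete K\"ahler metric. A continuous function is holomorphic if its graph is pluripolar.
\end{thm}

Oka \cite{Ok} and Nishino \cite{Ni62} extended Theorem~\ref{thm-hartogs} to sets which have finite or countable fibers over a domain in $\CC^{n-1}$. This also covers sets of locally finite $(2n-2)$-dimensional measure. Continuous graphs of real codimension one were treated by Shcherbina \cite{Sh93} and Chirka \cite{Ch}, graphs of higher codimension by Pawlaschyk and Shcherbina \cite{PS}, and closed subsets of such graphs by Valnegri \cite{Va}. In each of these results the hypotheses control the intersections of the set with a family of parallel complex lines or planes. For a snowflake-like manifold no such control is available.

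The purpose of this paper is to give an answer to the Question which needs no information about these intersections. By $\dim$ we always mean the topological (covering) dimension.

\begin{defn}\label{def-comp}
Let $0<\alpha\leq1$. A compact set $E\subset\CC^n$ is \textit{$\alpha$-compressible} if there are a neighborhood $V$ of $E$, a constant $C$ and a continuous mapping $\rho:V\to\CC^n$ with
\[
\dim\rho(V)\leq 2n-2\qquad\text{and}\qquad |\rho(y)-y|\leq C\dist(y,E)^{\alpha}\quad\text{for } y\in V .
\]
A set is \textit{compressible} if it is a countable union of compact sets, each of which is $\alpha$-compressible for some $\alpha>1/2$.
\end{defn}

A typical $\rho$ is a H\"older continuous retraction onto a set of dimension $2n-2$. The following sets are compressible whenever their dimension is at most $2n-2$ (see Section~\ref{sec-comp}): linearly locally contractible sets, quasisymmetric images of Euclidean balls, and images of Euclidean balls under mappings $h$ with
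\begin{equation}\label{eq-holder}
C^{-1}|x-x'|^{b}\leq|h(x)-h(x')|\leq C|x-x'|^{a},\qquad 0<a\leq b<2a .
\end{equation}
Such sets need not be graphs, and their Hausdorff dimension can be arbitrarily close to $2n$ (see \cite{GV}). Our result reads as follows (see Theorem~\ref{thm-main} below).

\begin{mthmn}
Let $Z$ be a pseudoconcave subset of an open set in $\CC^n$, $n\geq2$.
\begin{enumerate}
\item The set $Z$ is a countable union of locally closed complex hypersurfaces if and only if it is compressible.
\item The set $Z$ is a complex hypersurface if and only if it is compressible and, outside a closed subset of dimension at most $2n-3$, lies in a topological submanifold of dimension $2n-2$.
\end{enumerate}
\end{mthmn}

In particular, through every point of a compressible pseudoconcave set passes a germ of a complex hypersurface contained in that set. This applies to $\widehat K\setminus K$, where $\widehat K$ is the polynomial hull of a compact set $K\subset\CC^2$, since $\widehat K\setminus K$ is pseudoconcave in $\CC^2\setminus K$ (see \cite{Sl}). For manifolds we obtain the analogues of Theorems~\ref{thm-hartogs} and~\ref{thm-os} at once.

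\begin{cor}\label{cor-mfd}
Let $X$ be a compressible topological submanifold of real codimension two which is closed in an open set in $\CC^n$. Then the following are equivalent.
\begin{enumerate}
\item $X$ is a complex hypersurface.
\item $X$ is pseudoconcave.
\item The complement of $X$ locally carries complete K\"ahler metrics.
\item $X$ is pluripolar.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-qc}
Let $\Phi:\Omega_0\to\Omega$ be a homeomorphism of domains in $\CC^n$ which is quasiconformal or locally satisfies \eqref{eq-holder}. Let $Y$ be a closed subanalytic subset of $\Omega_0$ of real codimension at least two. If $\Phi(Y)$ is pseudoconcave in $\Omega$, then it is a complex hypersurface.
\end{cor}

The idea of the proof is the following. Where a pseudoconcave set is touched by a ball, it follows the complex tangent hyperplane of the ball almost to second order. If the point of contact is not isolated on the normal line, then there are two such discs over the same center, one very close to the other. For $\alpha>1/2$ the mapping $\rho$ cannot collapse the $(2n-1)$-dimensional slab between them. So the point is isolated, and this brings us into the setting of Oka and Nishino. Second order contact is a familiar tool in the theory of viscosity solutions \cite{CC}. Metric conditions similar to ours were used by Fernandes and Sampaio \cite{FS} for a different purpose, namely to prove smoothness of sets already known to be analytic.

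We do not know whether Corollary~\ref{cor-mfd} holds in all dimensions for arbitrary topological submanifolds, nor whether the exponent $1/2$ is optimal.

Section~\ref{sec-pscv} contains the (essentially known) facts on pseudoconcave sets and subharmonic functions that we need, and Section~\ref{sec-comp} the examples of compressible sets. In Section~\ref{sec-contact} we construct the two discs. The main theorem is proved in Section~\ref{sec-main}, and Corollary~\ref{cor-mfd} in Section~\ref{sec-mfd}.

\section{On Pseudoconcave Sets}\label{sec-pscv}

We write $\CC^n=\CC^{n-1}_z\times\CC_w$ and $Z_z:=\{w:(z,w)\in Z\}$. A \textit{complex hypersurface} is an analytic set of pure dimension $n-1$. It may be singular or empty.

\begin{defn}
A closed subset $Z$ of an open set $\Omega\subset\CC^n$ is \textit{pseudoconcave} if every point of $Z$ is the center of a ball $B\subset\Omega$ such that $B\setminus Z$ is pseudoconvex. The \textit{derived set} $Z'$ consists of those points of $Z$ which have no neighborhood in which $Z$ is a complex hypersurface.
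\end{defn}

If $Z$ is pseudoconcave, then $U\setminus Z$ is pseudoconvex for every pseudoconvex open set $U\subset\Omega$. The next theorem is classical; see \cite{Ok}, \cite{Ni62} and \cite[Chapter 4]{Ni}.

\begin{thm}[Oka, Nishino]\label{thm-oka}
Let $D\subset\CC^{n-1}$ be a ball and let $Z$ be a non-empty bounded pseudoconcave subset of $D\times\CC$.
\begin{enumerate}
\item All fibers $Z_z$, $z\in D$, are non-empty, and $z\mapsto\max\{\re w:w\in Z_z\}$ is plurisubharmonic on $D$.
\item If $Z_z$ is finite for all $z$ in a set of positive outer Lebesgue measure, then $Z$ is a complex hypersurface.
\end{enumerate}
\end{thm}

Let $\Delta\subset\CC$ be a disc. If $Z$ is pseudoconcave near $\ol D\times\ol\Delta$ and misses $\ol D\times\partial\Delta$, then the theorem applies to $Z\cap(D\times\Delta)$. In this case we call $D\times\Delta$ a \textit{box} for $Z$.

The following statement also goes back to Oka (see \cite{Ni62} and \cite{Ta}). Since derived sets are defined in different ways in the literature, we include a proof.

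\begin{prop}\label{prop-derived}
The derived set of a pseudoconcave set is pseudoconcave.
\end{prop}

\begin{proof}
The set $Z'$ is closed. Suppose that it is not pseudoconcave. Then a Hartogs figure provides holomorphic coordinates near the closure of a polydisc $D\times\Delta$ such that
\begin{equation}\label{eq-fig}
Z'\cap\big((\ol D\times\partial\Delta)\cup(\{0\}\times\ol\Delta)\big)=\emptyset,
\end{equation}
while $Z'$ contains a point $(z_0,w_0)\in D\times\Delta$. Put
\[
N:=\{z\in D:\partial\Delta\subset Z_z\},\qquad M:=\{z\in D:Z'_z\cap\Delta\neq\emptyset\}.
\]
Near $\ol D\times\partial\Delta$ the set $Z$ is a complex hypersurface, so $N$ is a proper analytic subset of $D$. The set $M$ is closed in $D$ and does not contain $0$.

We claim that $M\subset N$. Otherwise the connected set $D\setminus N$ contains a boundary point $z_1$ of $M$. The fiber $Z_{z_1}$ is discrete near $\partial\Delta$. Hence there is a box $D_1\times\Delta_1$ for $Z$, where $D_1$ is centered at $z_1$ and $\Delta_1\subset\Delta$ contains $Z'_{z_1}\cap\Delta$. For $z$ in the non-empty open set $D_1\setminus(M\cup N)$ the fiber $Z_z\cap\ol\Delta$ is finite. By Theorem~\ref{thm-oka} the box contains no point of $Z'$, although $z_1\in M$. This proves the claim. In particular, $\{z_0\}\times\partial\Delta\subset Z$.

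Condition \eqref{eq-fig} persists if we replace $z$ by $z-(w-w_0)\eta$ with a small $\eta\in\CC^{n-1}$. Therefore $(z_0+(w-w_0)\eta,w)\in Z$ for all $w\in\partial\Delta$ and all small $\eta$. These points form a manifold of real dimension $2n-1$ in a region where $Z$ is a complex hypersurface, which is absurd.
\end{proof}

We also need a one-sided version of the pointwise estimates of Calder\'on and Zygmund \cite{CZ}.

\begin{lem}\label{lem-riesz}
For $m\geq2$ and $\eps>0$ there is a constant $C$ with the following property. Let $u$ be subharmonic on the unit ball of $\RR^m$ with $|u|\leq3$. Then for every $y$ with $|y|<1/2$, outside a set of measure at most $\eps$, there is a linear form $\ell$ of norm at most $C$ such that
\[
u(y+x)\leq u(y)+\ell(x)+C|x|^2\log(1/|x|)\qquad\text{for }0<|x|\leq1/4 .
\]
\end{lem}

\begin{proof}
Let $\mu$ be the restriction of $\Delta u$ to the ball of radius $7/8$, and let $e$ be the fundamental solution of the Laplacian, which is a radial increasing function. The mass of $\mu$ is bounded in terms of $m$. We have $u=e*\mu+h$, where $h$ is harmonic on this ball with bounded $L^1$-norm. So the first and second derivatives of $h$ are bounded on the ball of radius $3/4$, and it suffices to treat $e*\mu$.

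By the maximal inequality of Hardy and Littlewood, all points $y$ outside a set of measure $\eps$ satisfy $\mu(B_r(y))\leq Cr^m$ for every $r>0$. Move such a point to the origin and put $s:=|x|$. Summation over dyadic shells shows that $\ell(x):=\int\nabla e(-\xi)\cdot x\,d\mu(\xi)$ has bounded norm. Consider
\[
e(x-\xi)-e(-\xi)-\nabla e(-\xi)\cdot x .
\]
For $|\xi|\leq2s$ this is at most $e(3x)-e(\xi)+Cs|\xi|^{1-m}$, whose $\mu$-integral over that ball is at most $Cs^2$. For $|\xi|>2s$ it is at most $Cs^2|\xi|^{-m}$, whose $\mu$-integral is at most $Cs^2\log(1/s)$.
\end{proof}

\section{On Compressible Sets}\label{sec-comp}

A compact subset of an $\alpha$-compressible set $E$ is $\alpha$-compressible, and so is the image of $E$ under a diffeomorphism defined near $E$. Since $\rho$ fixes $E$ pointwise, we have $\dim E\leq2n-2$. Relatively closed subsets of compressible sets are compressible.

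\begin{defn}
\begin{enumerate}
\item A locally closed set $X\subset\CC^n$ is \textit{linearly locally contractible} if for every compact set $K\subset X$ there is $\lambda\geq1$ such that $X\cap B_r(x)$ can be contracted to a point inside $X\cap B_{\lambda r}(x)$ for all $x\in K$ and $r<1/\lambda$.
\item An embedding $h$ is \textit{(weakly) quasisymmetric} if there is a constant $H$ such that $|x-x_0|\leq|x'-x_0|$ implies $|h(x)-h(x_0)|\leq H|h(x')-h(x_0)|$.
\end{enumerate}
\end{defn}

Quasiconformal mappings are locally quasisymmetric (see \cite[Chapter 11]{He}). The construction in the next proof is standard (compare \cite{Se}).

\begin{prop}\label{prop-ex}
Let $Y$ be a closed ball in $\RR^d$, $d\leq2n-2$, and let $h:Y\to\CC^n$ be an embedding.
\begin{enumerate}
\item If $h$ satisfies \eqref{eq-holder}, then $h(Y)$ is $(a/b)$-compressible.
\item If $h$ is quasisymmetric, then $h(Y)$ is $1$-compressible.
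\item If $X$ is linearly locally contractible and $\dim X\leq2n-2$, then every compact set $E\subset X$ is $1$-compressible.
\end{enumerate}
\end{prop}

\begin{proof}
In the first two cases put $X=E:=h(Y)$. Let $\delta:=\dist(\cdot,X)$, and triangulate $\CC^n\setminus\ol X$ so that the diameter of each simplex is at most its distance to $X$. We only consider simplices close to $E$. Let $\rho$ be the identity on $X$, and let it send each vertex to a nearest point of $X$. If a simplex contains the point $y$, then the images of its vertices lie within distance $3\delta(y)$ of $y$.

In the first two cases we extend $h^{-1}\circ\rho$ affinely from the vertices to each simplex. The $\rho$-image of a simplex containing $y$ then has diameter $O(\delta(y)^{a/b})$ or $O(\delta(y))$, respectively.

In the third case we extend $\rho$ over the skeleta one after another. On each simplex $\delta$ varies at most by a factor $2$. If $|\rho(y)-y|=O(\delta(y))$ on the boundary of a simplex, then $\rho$ maps this boundary into a ball of radius $O(\delta)$ centered on $X$. So $\rho$ extends to the simplex with values in $X$ and an estimate of the same kind.

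In all cases the estimate also shows that $\rho$ is continuous at the points of $X$.
\end{proof}

The bound on the dimension will be used through the following fact (see \cite[Theorem VI.1]{HW}).

\begin{thm}\label{thm-dim}
Let $K$ be a compact metric space with $\dim K<m$, and let $c\in\RR^m$. Then every continuous mapping $K\to\RR^m$ is a uniform limit of continuous mappings which omit the value $c$.
\end{thm}

\section{Contact Principle of Pseudoconcave Sets}\label{sec-contact}

The results of this section hold for arbitrary pseudoconcave sets. By the strong continuity principle (see \cite[Section 17]{Vl}), a pseudoconcave set which lies in $\{\re w\leq0\}$ and contains the origin contains a piece of $\{w=0\}$. We begin with a quantitative form of this fact.

\begin{lem}\label{lem-contact}
Let $0<\tau\leq s$, and let $Z\ni0$ be a pseudoconcave subset of $P:=\{|z|<3s,\ |w|<\tau\}$. Assume that
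\[
\re w\leq\kappa:=\frac{\tau}{24\log(4s/\tau)}\quad\text{on }Z .
\]
Then $\dist((z_0,0),Z)<\tau$ whenever $|z_0|=s$.
\end{lem}

\begin{proof}
Suppose that the ball of radius $\tau$ around $(z_0,0)$, which lies in $P$, misses $Z$. Put $a:=\tau/8$, so that $\kappa<a/2$. For $\zeta\in\CC$, $|\zeta|<2$, let $d(\zeta)$ be the distance from $(\zeta z_0,a)$ to the boundary of the pseudoconvex set $P\setminus Z$. Then $d\geq a-\kappa$ everywhere, $d(0)\leq a$, and $d\geq3a$ on the disc $\Delta:=\{|\zeta-1|\leq\tau/(2s)\}$. Hence $v:=\log\big(d/(a-\kappa)\big)$ is a non-negative superharmonic function with $v\geq1$ on $\Delta$ and
\[
v(0)\leq\frac{2\kappa}{a}=\frac{2}{3\log(4s/\tau)} .
\]
The Green function $\log\big(|4-\zeta|/(2|\zeta-1|)\big)$ vanishes for $|\zeta|=2$, is at most $\log(4s/\tau)$ on $\partial\Delta$, and equals $\log2$ at the origin. The minimum principle gives $v(0)\geq\log2/\log(4s/\tau)$. Since $\log2>2/3$, this is a contradiction.
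\end{proof}

The next proposition is the central step. It is essential that the two discs touch $Z$ over the same point $z_1$.

\begin{prop}\label{prop-discs}
Let $1<\gamma'<\gamma<2$ and $\beta>1/\gamma'$. Let $Z\ni0$ be pseudoconcave in a neighborhood of the origin with $\re w\leq|z|^\gamma$ on $Z$. Assume that $(0,w^*)\in Z$, where $t:=|w^*|>0$ is sufficiently small. Then there are a point $z_1$ with $|z_1|\leq t^{1/\gamma}$ and continuous functions $\phi_0,\phi_1$ on $\{|z-z_1|\leq t^\beta\}$ such that $\phi_0(z_1)\neq\phi_1(z_1)$ and
\begin{equation}\label{eq-discs}
|\phi_j(z)|\leq20t,\qquad\dist\big((z,\phi_j(z)),Z\big)\leq C|z-z_1|^{\gamma'}\qquad(j=0,1),
\end{equation}
where $C$ does not depend on $t$.
\end{prop}

\begin{proof}
All constants below are independent of $t$. We use the coordinate $\omega:=w/t$ and put $\omega^*:=w^*/t$.

\smallskip
\noindent\textbf{Step 1. Two plurisubharmonic functions.}
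Consider the M\"obius transformations $g_j(\omega):=c_j/(\omega-a_j)$, $j=0,1$, with the following coefficients. We put $a_0:=1/200$ and $c_0:=-a_0$, so that $g_0(0)=1$. We choose $c_1$ among the four numbers $\pm1\pm i$ so that $\re(c_1\ol{\omega^*})\geq1$, and then $a_1\in\{1+i,1-i\}$ so that $\re(c_1\ol{a_1})=0$. Then
\begin{equation}\label{eq-g1}
\re g_1(\omega)=\frac{\re(c_1\ol\omega)}{|\omega-a_1|^2},\qquad\text{and hence}\qquad\re g_1(\omega^*)\geq\frac16 .
\end{equation}

Let $0<\theta\leq a_0/2$ be an absolute constant, to be fixed in Step 2, and put $R:=(\theta t)^{1/\gamma}$. The set
\[
W:=\big\{(z,\omega)\in\{|z|<R\}\times\mathbb P^1:\ |\omega|\geq20\ \text{ or }\ (z,t\omega)\in Z\big\}
\]
has pseudoconvex complement. Each of its points satisfies $|\omega|\geq20$ or $\re\omega\leq\theta$. Thus $|\omega-a_0|\geq a_0-\theta$ and $|\omega-a_1|\geq1/2$ on $W$. So $(z,\omega)\mapsto(z,g_j(\omega))$ maps $W$ onto a bounded pseudoconcave set, and by Theorem~\ref{thm-oka} the functions
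\[
u_j(z):=\max\{\re g_j(\omega):\omega\in W_z\}
\]
are plurisubharmonic for $|z|<R$. Since $\infty\in W_z$, they satisfy
\[
0\leq u_0\leq\frac{a_0}{a_0-\theta},\qquad u_0(0)\geq1,\qquad 0\leq u_1\leq3,\qquad u_1(0)\geq\frac16 .
\]

\smallskip
\noindent\textbf{Step 2. The common center.}
Normalize the volume of the ball $\{|z|<R/2\}$ to be $1$. By the sub-mean value inequality, the part of this ball where $u_1>1/7$ has volume at least $1/126$. For the same reason we can fix $\theta$ so small that the part where $u_0\leq1/2$ has volume at most $1/500$. Apply Lemma~\ref{lem-riesz} to both functions $u_j(R\,\cdot)$, with exceptional sets of normalized volume at most $1/500$. Since $3/500<1/126$, we find a point $z_1$ in the ball and complex linear forms $\lambda_0,\lambda_1$ of bounded norm such that $u_0(z_1)>1/2$, $u_1(z_1)>1/7$ and
\begin{equation}\label{eq-barrier}
u_j(z_1+z)\leq u_j(z_1)+\re\lambda_j(z/R)+C|z/R|^\gamma\qquad\text{for }|z|\leq R/4 .
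\end{equation}

Choose $\omega_j\in W_{z_1}$ with $\re g_j(\omega_j)=u_j(z_1)$. From $|g_0(\omega_0)|>1/2$ we get $|\omega_0|<3/200$. From $|g_1(\omega_1)|>1/7$ we get $|\omega_1|<12$, and \eqref{eq-g1} yields $1/7<4\sqrt2\,|\omega_1|$, so that $|\omega_1|>1/40$. Therefore $\omega_0\neq\omega_1$, and both points $(z_1,t\omega_j)$ belong to $Z$.

\smallskip
\noindent\textbf{Step 3. The discs.}
For $0<s\leq t^\beta$ let $P_s:=\{|z|<3s,\ |w|<s^{\gamma'}\}$, and define on $P_s$ the mapping
\[
\Psi_j(z,w):=\Big(z_1+z,\ t\,g_j^{-1}\big(g_j(\omega_j)+\lambda_j(z/R)+w/t\big)\Big).
\]
As $t\to0$, the numbers $t^\beta/R$, $t^{\beta\gamma'}/t$ and $t/R$ tend to $0$. Moreover, $g_j^{-1}(\zeta)=a_j+c_j/\zeta$ and $|g_j(\omega_j)|>1/7$. Hence, for small $t$, the mapping $\Psi_j$ is a biholomorphism of $P_s$ onto an open subset of $\{|z|<R,\ |w|<20t\}$, with a Lipschitz constant independent of $s$ and $t$.

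The set $\Psi_j^{-1}(Z)$ is pseudoconcave in $P_s$ and contains the origin. By the definition of $u_j$, each of its points satisfies
\[
u_j(z_1)+\re\lambda_j(z/R)+\re w/t\leq u_j(z_1+z).
\]
Together with \eqref{eq-barrier} and $R^\gamma=\theta t$ this gives $\re w\leq C's^\gamma$ on $\Psi_j^{-1}(Z)$. Since $\gamma>\gamma'$, Lemma~\ref{lem-contact} applies with $\tau=s^{\gamma'}$ for all $s\leq t^\beta$, provided that $t$ is small. So for $|z|=s$ the point $(z,0)$ lies within distance $s^{\gamma'}$ of $\Psi_j^{-1}(Z)$. The functions $\phi_j$ defined by $\Psi_j(z,0)=(z_1+z,\phi_j(z_1+z))$ therefore satisfy \eqref{eq-discs}, and $\phi_j(z_1)=t\omega_j$.
\end{proof}

\section{On Compressible Pseudoconcave Sets}\label{sec-main}

We now show that the two discs cannot exist in a compressible set. This is where the exponent $1/2$ enters.

\begin{lem}\label{lem-isolated}
Let $1/2<\alpha\leq1$ and $1/\alpha<\gamma<2$. Let $Z\ni0$ be pseudoconcave in a neighborhood of the origin and contained in an $\alpha$-compressible set. If $\re w\leq|z|^\gamma$ on $Z$, then $0$ is an isolated point of the fiber $Z_0$.
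\end{lem}

\begin{proof}
Choose $\gamma'$ and $\beta$ with $1/\alpha<\gamma'<\gamma$ and $1/\gamma'<\beta<\alpha$. Suppose that $0$ is not isolated in $Z_0$. Then Proposition~\ref{prop-discs} applies with arbitrarily small $t$. On the $(2n-1)$-dimensional cell $Q:=\{|z-z_1|\leq t^\beta\}\times[0,1]$ define
\[
G(z,\sigma):=\big(z,(1-\sigma)\phi_0(z)+\sigma\phi_1(z)\big).
\]
For small $t$ the mapping $\rho$ from Definition~\ref{def-comp} is defined on $G(Q)$, and it satisfies $|\rho(y)-y|\leq C\dist(y,Z)^\alpha$. We claim that, for small $t$,
\begin{equation}\label{eq-move}
|\rho(G(z,\sigma))-G(z,\sigma)|\leq\tfrac12|z-z_1|\qquad\text{for }(z,\sigma)\in\partial Q .
\end{equation}
Indeed, if $\sigma\in\{0,1\}$, then by \eqref{eq-discs} the left-hand side is $O(|z-z_1|^{\alpha\gamma'})$, and $\alpha\gamma'>1$. If $|z-z_1|=t^\beta$, then \eqref{eq-discs} gives $\dist(G(z,\sigma),Z)\leq40t+Ct^{\beta\gamma'}=O(t)$. So the left-hand side is $O(t^\alpha)=o(t^\beta)$.

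Define $F:\CC^n\to\CC^{n-1}\times\RR$ and $f:Q\to\CC^{n-1}\times\RR$ by
\[
F(z,w):=\Big(z,\ \re\frac{w-\phi_0(z_1)}{\phi_1(z_1)-\phi_0(z_1)}\Big),\qquad f:=F\circ\rho\circ G .
\]
Let $c:=(z_1,1/2)$ be the center of $Q$, and let $y=(z,\sigma)\in\partial Q$. If $z\neq z_1$, then by \eqref{eq-move} the first coordinate differs from $z_1$ along the whole segment from $y$ to $f(y)$. If $z=z_1$, then $\sigma\in\{0,1\}$, and \eqref{eq-move} gives $f(y)=y$. In both cases the segment misses $c$. Thus $f$ has degree one at $c$, and every continuous mapping uniformly close to $f$ takes the value $c$.

On the other hand, the compact set $K:=\rho(G(Q))$ has dimension at most $2n-2$. By Theorem~\ref{thm-dim}, the restriction $F|_K$ is a uniform limit of continuous mappings omitting $c$, and hence so is $f$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-point}
If $Z$ is a non-empty compressible pseudoconcave set, then $Z'\neq Z$.
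\end{prop}

\begin{proof}
By Baire's theorem, after restricting to a ball which meets $Z$, we may assume that $Z$ lies in one $\alpha$-compressible set with $\alpha>1/2$. Fix $\gamma$ with $1/\alpha<\gamma<2$.

First we find a box. The set $Z$ has no interior points, so some small open ball in its complement has a point of $Z$ on its boundary. After an affine change of coordinates this point is the origin, and $|z|^2+|w-1|^2\geq1$ on $Z$. We replace $w$ by $-\log(1-w)$ and obtain, near the origin,
\[
\re w\leq-\tfrac12\log(1-|z|^2)\leq|z|^\gamma\quad\text{on }Z .
\]
By Lemma~\ref{lem-isolated} the point $0$ is isolated in $Z_0$. Hence there is a box $D\times\Delta$ for $Z$ around the origin. From now on we replace $Z$ by its part in this box.

The function $u(z):=\max\{\re w:w\in Z_z\}$ is bounded and plurisubharmonic on $D$. By Lemma~\ref{lem-riesz} there is a set $A\subset D$ of positive measure such that for every $z_0\in A$ we have
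\[
u(z)\leq u(z_0)+\re\lambda(z-z_0)+|z-z_0|^\gamma
\]
near $z_0$, with a complex linear form $\lambda$. Choose $w_0\in Z_{z_0}$ with $\re w_0=u(z_0)$. Lemma~\ref{lem-isolated}, applied in the coordinates $(z-z_0,\ w-w_0-\lambda(z-z_0))$, shows that $w_0$ is isolated in $Z_{z_0}$.

So for every $z_0\in A$ there is a box $D_1\times\Delta_1\subset D\times\Delta$ with rational centers and radii such that $z_0\in D_1$ and $Z_{z_0}\cap\Delta_1$ is a single point. One of these countably many boxes serves a subset of $A$ of positive outer measure. By Theorem~\ref{thm-oka}, the part of $Z$ in that box is a non-empty complex hypersurface.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm-main}
Let $Z$ be a pseudoconcave subset of an open set $\Omega\subset\CC^n$, $n\geq2$.
\begin{enumerate}
\item The set $Z$ is a countable union of locally closed complex hypersurfaces if and only if it is compressible.
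\item The set $Z$ is a complex hypersurface if and only if it is compressible and there is a closed subset $S$ of $Z$ with $\dim S\leq2n-3$ such that $Z\setminus S$ lies in a topological submanifold $X$ of dimension $2n-2$.
\end{enumerate}
\end{thm}

\begin{proof}
A complex hypersurface is a countable union of smoothly embedded closed balls of dimension at most $2n-2$. So it is compressible by Proposition~\ref{prop-ex}. Taking for $S$ the singular locus, we see that the conditions in (1) and (2) are necessary.

Let $Z$ be compressible. For countable ordinals $\nu$ define $Z^0:=Z$, $Z^{\nu+1}:=(Z^\nu)'$, and $Z^\nu:=\bigcap_{\mu<\nu}Z^\mu$ if $\nu$ is a limit ordinal. These sets are closed in $Z$, hence compressible. They are pseudoconcave by Proposition~\ref{prop-derived} and because increasing unions of pseudoconvex open sets are pseudoconvex. By Proposition~\ref{prop-point} they decrease strictly as long as they are non-empty. Since $\Omega$ has a countable base, $Z^\nu=\emptyset$ for some countable $\nu$. Then $Z$ is the union of the sets $Z^\mu\setminus Z^{\mu+1}$, $\mu<\nu$, and each of them is a complex hypersurface in $\Omega\setminus Z^{\mu+1}$. This proves (1).

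Assume in addition that $Z\setminus S\subset X$ as in (2), and suppose that $Z'\neq\emptyset$. By (1), the set $Z'$ contains a complex manifold $A$ of dimension $n-1$. Since $\dim S\leq2n-3$, we can shrink $A$ so that it misses $S$. By invariance of domain, $A$ is open in $X$. Near a point of $A$ we thus have $A\subset Z\subset X=A$, which contradicts $A\subset Z'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-qc}]
The set $Y$ has a locally finite stratification by real analytic manifolds of dimension at most $2n-2$. By Proposition~\ref{prop-ex}, the set $\Phi(Y)$ is compressible. Now apply Theorem~\ref{thm-main}~(2), where $S$ is the image of the union of the strata of dimension at most $2n-3$.
\end{proof}

\section{On Topological Submanifolds}\label{sec-mfd}

A complex hypersurface has the properties (2) to (4) of Corollary~\ref{cor-mfd}, and (2) implies (1) by the main theorem. So the corollary follows from the next proposition, in which $X$ need not be compressible. The idea of applying $L^2$-estimates on a two-sheeted covering of the complement is taken from Ohsawa \cite{Oh}.

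\begin{prop}\label{prop-reduce}
Let $X$ be a topological submanifold of real codimension two which is closed in a neighborhood of a closed ball $\ol B\subset\CC^n$. If $U:=B\setminus X$ carries a complete K\"ahler metric, or if $X$ is pluripolar, then $U$ is pseudoconvex.
\end{prop}

\begin{proof}
By Alexander duality, the fundamental class of $X\cap B$ modulo $2$ corresponds to a class in $H^1(U;\mathbb Z/2)$. This class defines a flat Hermitian line bundle $L$ on $U$ with transition functions $\pm1$. If a ball $B'\subset B$ meets $X$, then the class is non-zero on $B'\setminus X$, so $L$ has no nowhere vanishing flat section there.

\smallskip
\noindent\textbf{Step 1. Cut-off functions.}
Let $\omega_0:=i\partial\db|y|^2$, where $y$ denotes the variable in $\CC^n$. We claim that there are K\"ahler forms $\omega_k\geq\omega_0$ on $U$, whose masses are uniformly bounded on each compact set, and functions $\chi_k\in\mathcal C^\infty_c(U)$ such that
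\[
0\leq\chi_k\leq1,\qquad\chi_k\to1\ \text{almost everywhere},\qquad\sup|d\chi_k|_{\omega_k}\to0 .
\]
If $U$ is complete K\"ahler, then one fixed complete metric will do. Let $\omega_B$ and $\chi_k^B$ be such data for $B$ itself.

If $X$ is pluripolar, take a plurisubharmonic function $\psi<-2$ near $\ol B$ with $\psi\not\equiv-\infty$ and $\psi=-\infty$ on $X\cap\ol B$. By Dini's theorem there are smooth plurisubharmonic regularizations $\psi_k$ with $\psi\leq\psi_k<-1$ and $\psi_k<-e^{2k}$ on $X\cap\ol B$. The functions $t_k:=\log(-\psi_k)$ satisfy
\[
0<t_k\leq\log(-\psi)\in L^1(B),\qquad-i\partial\db t_k\geq i\partial t_k\wedge\db t_k .
\]
So we can take $\omega_k:=\omega_B-i\partial\db t_k$ and $\chi_k:=\chi(t_k/k)\chi_k^B$, where $\chi:\RR\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$.

\smallskip
\noindent\textbf{Step 2. A holomorphic section of $L$.}
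We identify sections of $L$ with $L$-valued $(n,0)$-forms. Fix $x\in U$ and a smooth section $s_0$ with compact support in $U$ which is flat and non-zero near $x$. Put $v:=\db s_0$. For $\eta>0$ let $\|\cdot\|_k$ be the $L^2$-norm given by $\omega_k$ and the weight $e^{-\varphi}$, where $\varphi:=|y|^2+n\log(|y-x|^2+\eta)$. This norm does not depend on $k$ for $(n,0)$-forms, and it is at most $\|\cdot\|_0$ for $(n,1)$-forms. Since $i\partial\db\varphi\geq\omega_0$, the Bochner--Kodaira inequality (see \cite[Chapter VIII, \S\S4 and 6]{De}) gives
\[
|\langle v,\xi\rangle_k|\leq\|v\|_0\big(\|\db\xi\|_k+\|\db^*\xi\|_k\big)
\]
for all smooth $L$-valued $(n,1)$-forms $\xi$ with compact support in $U$.

Given such a form $\xi$, let $\xi_1$ be its orthogonal projection onto $\ker\db$. Then $\db^*\xi_1=\db^*\xi$, the form $\xi_1$ is smooth, and $\langle v,\xi\rangle_k=\langle v,\xi_1\rangle_k$. We apply the inequality to $\chi_k\xi_1$ and use that $\|(1-\chi_k)v\|_0\to0$. This yields
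\[
|\langle v,\xi\rangle_k|\leq\|v\|_0\|\db^*\xi\|_k+\eps_k\|\xi\|_k,\qquad\text{where }\eps_k\to0 .
\]
By the Hahn--Banach theorem, $v=\db f_k+v_k$ with $\|f_k\|_0\leq\|v\|_0$ and $\|v_k\|_k\leq\eps_k$. On a compact set $K\subset U$, the Euclidean $L^1$-norm of $v_k$ is at most a constant times $\|v_k\|_k(\int_K\omega_k\wedge\omega_0^{n-1})^{1/2}$, which tends to $0$. So a weak limit $f$ of the $f_k$ satisfies $\db f=v$ and $\|f\|_0\leq\|v\|_0$.

As $v$ vanishes near $x$, the norm $\|v\|_0$ stays bounded when $\eta\to0$. Another weak limit gives a solution of $\db f=v$ with $\int_U|f|^2|y-x|^{-2n}<\infty$. Then $f(x)=0$, and $s:=s_0-f$ is a holomorphic section of $L$ with $s(x)\neq0$.

\smallskip
\noindent\textbf{Step 3. Hartogs figures.}
Let $(H,P)$ be the biholomorphic image of a standard Hartogs figure and its polydisc, with $H\subset U$. Then $P\subset B$. Since $H$ is simply connected, $L$ has a flat unit section over $H$. With respect to it, $s$ is a holomorphic function on $H$, which extends to a holomorphic function $g$ on $P$.

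The square $s^2$ is a holomorphic function on $U$. As $X$ has codimension two, the sets $U$ and $P\setminus X$ are connected. Hence $g\not\equiv0$, and $s^2=g^2$ on $P\setminus X$. So the meromorphic section $s/g$ of $L$ has square $1$, which means that it is a nowhere vanishing flat section on $P\setminus X$. This is only possible if $P\cap X=\emptyset$. Therefore $P\subset U$, and $U$ is pseudoconvex.
\end{proof}

\begin{rem}
Together with Theorem~\ref{thm-hartogs}, the proposition gives another proof of Shcherbina's theorem on pluripolar graphs. Codimension two is essential: Diederich and Forn{\ae}ss \cite{DF} found smooth non-complex submanifolds of higher codimension whose complements are complete K\"ahler.
\end{rem}

Our method stops at $\alpha=1/2$, because the discs of Proposition~\ref{prop-discs} follow $Z$ only up to second order. We close with examples which show that the other ingredients of the main theorem cannot be omitted.

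\begin{ex}
For a closed set $A\subset\CC$, the set $Z=\CC^{n-1}\times A$ is pseudoconcave.
\begin{enumerate}
\item If $A=\{0,1,\frac12,\frac13,\ldots\}$, then $Z$ is compressible but not analytic. So the additional assumption in part (2) of the main theorem is needed.
\item If $A=\RR$, then $Z$ is a Lipschitz retract of dimension $2n-1$, but not a countable union of complex hypersurfaces. So the bound $2n-2$ in Definition~\ref{def-comp} cannot be raised.
\item If $A$ is a Cantor set, then $\dim Z=2n-2$, and again $Z$ is not a countable union of complex hypersurfaces. So the existence of $\rho$ cannot be replaced by a bound on $\dim Z$. Wermer's example shows that under such a bound alone there may be no analytic structure at all.
\end{enumerate}
\end{ex}

\end{document}
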